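# Counterexamples to the singular Weinstein conjecture on every closed contact manifold, and the existence of quasi-closed orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana-McNally, Miranda, Oms and Peralta-Salas disproved the singular Weinstein conjecture with a $b$-contact form on $S^3$. We construct counterexamples on every closed manifold of dimension at least three that carries a contact form, and for every order $m\ge1$ of the singularity. For $m\ge2$ they can be chosen to have no escape orbit at all. We also prove the generalized Weinstein conjecture stated by those authors, in all dimensions, whenever the critical set is nonempty.

## 1. Introduction

### 1.1 Setting

All objects are $C^\infty$. Let $M$ be a closed manifold of dimension $2n+1\ge3$. Let $Z\subset M$ be a closed hypersurface, the *critical set*, with a tubular neighbourhood $Z\times(-r_0,r_0)$ and normal coordinate $z$.

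For $m\ge1$, the bundle ${}^{b^m}TM$ is $TM$ away from $Z$, and is spanned near $Z$ by $TZ$ and $z^m\partial_z$. A section of its dual is written near $Z$ as
$$\alpha=f\,\frac{dz}{z^m}+\beta, \tag{1}$$
where $f$ is a smooth function and $\beta$ is a smooth $z$-dependent family of 1-forms on $Z$. It is a *$b^m$-contact form* if $\alpha\wedge(d\alpha)^n$ vanishes nowhere on ${}^{b^m}TM$. The case $m=1$ is called *$b$-contact*. The Reeb field $R$ is defined by $\alpha(R)=1$ and $\iota_Rd\alpha=0$. It is a smooth vector field tangent to $Z$, and it may have zeros on $Z$.

Following [FMOP24], an orbit of $R$ in $M\setminus Z$ is called:

- an *escape orbit* if it converges to a point of $Z$ in at least one time direction;
- *singular periodic* if it converges to a point of $Z$ in each time direction;
- *generalized singular periodic* if both of its limit sets are contained in $Z$;
- *quasi-closed* if it is periodic or generalized singular periodic.

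### 1.2 Previous results

The *singular Weinstein conjecture* of Miranda and Oms [MO21] asserts that every closed $b^m$-contact manifold has a singular periodic orbit or a periodic orbit in $M\setminus Z$. To my knowledge, the best previous results are the following.

1. There are examples in every dimension with no periodic orbit in $M\setminus Z$ [MO21]. They do have singular periodic orbits.
2. The conjecture fails for $(M,Z)=(S^3,S^2)$ and $m=1$. This is the main theorem of Fontana-McNally, Miranda, Oms and Peralta-Salas [FMOP24].
3. On any coorientable contact 3-manifold one can realize exactly $\ell$ singular periodic orbits, with $m=1$ and a critical set made of at least $\ell$ spheres [FMOP24]. That construction does not exclude periodic orbits.
4. For $m=1$ and $\dim M=3$, a *generic* form has at least $2N$ escape orbits, where $N$ is the number of components of $Z$. It has infinitely many if $b_1(Z)>0$ [MOP22, FMOP23].

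The paper [FMOP24] leaves open the *generalized Weinstein conjecture*, which it credits to Polterovich: every closed, possibly singular, contact manifold has a quasi-closed orbit.

### 1.3 New results

**Theorem A.** *Let $M$ be a closed connected manifold of dimension $2n+1\ge3$ that carries a contact form.*

1. *For every $m\ge1$ and $\ell\ge0$, there is a $b^m$-contact form on $M$, with nonempty connected critical set $Z$, that has no periodic orbit in $M\setminus Z$ and exactly $\ell$ singular periodic orbits. Moreover, no nonconstant orbit inside $Z$ converges to a point in either time direction.*
2. *For every $m\ge2$, there is a $b^m$-contact form on $M$, with nonempty connected critical set $Z$, that has no periodic orbit in $M\setminus Z$ and no escape orbit.*

The critical set is the double of the page of an open book. For the sphere one obtains $(S^{2n+1},S^{2n})$, and the case $n=m=1$, $\ell=0$ recovers the main theorem of [FMOP24].

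The last sentence of part 1 also rules out connections between zeros inside $Z$. In [FMOP24, §4.3] such connections are shown to exist generically on critical surfaces of positive genus, which gives a weak form of the conjecture.

Among orientable manifolds, the hypothesis of Theorem A is optimal.

**Corollary B.** *Let $M$ be a closed connected orientable manifold of dimension $2n+1\ge3$, and let $m\ge1$. If $M$ carries any $b^m$-contact form, then it carries one that violates the singular Weinstein conjecture. Every closed connected orientable 3-manifold carries such a form.*

The next theorem shows that the dynamical conclusions are also sharp. Generalized singular periodic orbits can never be removed, and Theorem A(2) is false for $m=1$.

**Theorem C.** *Let $(M,Z,\alpha)$ be a closed $b^m$-contact manifold of dimension $2n+1\ge3$ with $Z\neq\emptyset$.*

1. *The union of the generalized singular periodic orbits has infinite measure with respect to $|\alpha\wedge(d\alpha)^n|$. In particular, there are uncountably many such orbits.*
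2. *If $m=1$ and $Z$ has $N$ components, there are at least $2N$ escape orbits.*

Part 1 proves the generalized Weinstein conjecture whenever $Z\ne\emptyset$. The case $Z=\emptyset$ is the classical Weinstein conjecture, about which we prove nothing new. Together with Taubes's theorem [Ta], part 1 settles the generalized conjecture completely in dimension three. Part 2 removes both the genericity and the dimension assumption from the bound $2N$ of [FMOP23].

### 1.4 Method

Section 2 extends the $b$-Hopf flow of [MO21] to any Liouville open book. The behaviour of the flow near $Z$ is then governed by two arbitrary Hamiltonians on the page.

As in [FMOP24], we destroy singular periodic orbits by making incoming and outgoing escape orbits miss each other. The new difficulty is that on a general page, Morse Hamiltonians have saddles, whose invariant manifolds may intersect robustly. Section 3 replaces the critical points by degenerate models to which no nonconstant orbit converges. The resulting forms are not claimed to be generic.

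Section 4 proves Theorem A and Corollary B. Section 5 proves Theorem C and is independent of the rest.

## 2. A $b^m$-contact form on an open book

### 2.1 Open books

Let $(W,\lambda)$ be a Liouville domain of dimension $2n$. Thus $W$ is compact, $\omega=d\lambda$ is symplectic, and the field $L$ with $\iota_L\omega=\lambda$ points outwards along $\partial W$. We use the convention $\iota_{X_F}\omega=-dF$, so that $\lambda(X_F)=dF(L)$.

Let $\phi$ be a symplectomorphism supported in the interior of $W$. The open book $OB(W,\phi)$ is the mapping torus of $\phi$ with $\partial W\times D^2$ glued to its boundary. We use the following theorem of Giroux and Mohsen [Gi, Theorem 10]; see also [Ge, §7.3] and [BHH, §1].

> Every closed connected manifold of dimension at least three that carries a contact form is diffeomorphic to some $OB(W,\phi)$, with $W$ a connected Liouville domain.

By a lemma of Giroux, we may assume after an isotopy of $\phi$ that
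$$\phi^*\lambda=\lambda+dS,\qquad S\in C_c^\infty(\operatorname{int}W). \tag{2}$$
Indeed, put $\vartheta=\phi^*\lambda-\lambda$, define $V$ by $\iota_V\omega=-\vartheta$, and let $\psi_t$ be the flow of $V$. This flow preserves $\omega$ and $\vartheta$, and $\phi\circ\psi_1$ satisfies (2) with $S=\int_0^1\lambda(V)\circ\psi_t\,dt$.

We may also assume $\phi\ne\mathrm{id}$. Otherwise replace it by a nontrivial compactly supported Hamiltonian diffeomorphism, which again satisfies (2).

### 2.2 The ambient manifold

Let $\widehat W=W\cup(\partial W\times[0,\infty))$ be the completion. Write $s$ for the collar coordinate, also defined slightly inside $W$, with $L=\partial_s$ and $\partial W=\{s=0\}$. Extend $\phi$ by the identity and $S$ by zero. Put
$$\widehat W_\phi=(\widehat W\times\mathbb R)\big/\big((w,\theta+2\pi)\sim(\phi(w),\theta)\big).$$

Let $E$ be the union of $\widehat W_\phi\times(0,\infty)_r$ and $\{s>0\}\times\mathbb R^2_{x,y}$, glued by $x+iy=re^{i\theta}$. It is covered by charts $(w,x,y)$ whose transition maps are $\phi^{k}\times\mathrm{id}$.

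Off the ray $\{y=0,\ x\geq0\}$ we always use the representative with $0<\theta<2\pi$. So a curve with locally constant $w$ that crosses $\{y=0,\ x>0\}$ has coordinate $w$ on the side $y<0$ and coordinate $\phi(w)$ on the side $y>0$.

Choose $\kappa:[0,2\pi]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $2\pi$. By (2),
$$\tilde\lambda=\lambda+d(\kappa(\theta)S)$$
defines a smooth 1-form on $E$, with $d\tilde\lambda=\omega$. Let $j\in\{0,1\}$ be such that $m+j$ is odd. For $\varepsilon>0$ set
$$\Lambda=\varepsilon\tilde\lambda-y\,\frac{dx}{x^m}+\tfrac12\,d(x^jy),\qquad \Omega=d\Lambda=\varepsilon\omega+\frac{dx}{x^m}\wedge dy .$$
The form $\Omega$ is nondegenerate on the $b^m$-tangent bundle of $(E,\{x=0\})$.

### 2.3 The hypersurface

Fix smooth functions $\rho,\gamma,\chi$ as follows.

- $\rho:\widehat W\to[0,\infty)$ vanishes on $W$. For $s>0$ it is a function of $s$ with $\rho'>0$, and $\rho=s$ for $s\ge\frac14$.
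- $\gamma(s)=s$ for $s\le\frac14$, and $\gamma(s)=0$ for $s\ge\frac12$.
- $\chi:\mathbb R\to[0,1]$ equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$.

Call a function $G(w,x)=G^0(w)+xG^1(w)$ on $W\times\mathbb R$ *admissible* if $G^0=s$ and $G^1=0$ near $\partial W$. We extend it to $\widehat W\times\mathbb R$ by $\gamma(s)$.

Given admissible functions $G_+$ and $G_-$, define on $E$
$$H=x^2+y^2+\rho(w)+\varepsilon P,\qquad P=\chi(y)\,G_+(w,x)+\chi(-y)\,G_-(w,x).$$
The function $P$ is smooth on $E$ because it vanishes for $|y|\le\frac14$. The field $X$ with $\iota_X\Omega=-dH$ is given by
$$\dot x=-x^mH_y,\qquad \dot y=x^mH_x,\qquad \dot w=\varepsilon^{-1}X_\rho+X_{P(\cdot,x,y)}. \tag{3}$$

**Proposition 1.** *For small $\varepsilon>0$, the set $M=H^{-1}(1)$ is diffeomorphic to $OB(W,\phi)$, and $Z=M\cap\{x=0\}$ corresponds to the union of two opposite pages. The form $\alpha=\Lambda|_M$ is $b^m$-contact, and its Reeb field is a smooth positive multiple of $X$. Furthermore:*

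*(a) Every orbit of $X$ in $M\setminus Z$ meets $\{y=0\}$ exactly once, and transversally. Along each of the two half-orbits issuing from that point, $|x|$ decreases to $0$, and $|\dot x|\le3|x|^m$. In particular, there is no periodic orbit in $M\setminus Z$.*

*(b) At every zero of $X$ on $M$ we have $x=0$ and, for one choice of sign, $\pm y>\frac12$ and $w$ is a critical point of $G^0_\pm$ in $\operatorname{int}W$. Near such a zero, $\dot w=X_{G_\pm(\cdot,x)}(w)$.*

*Proof.* **Topology.** Let $H_0=x^2+y^2+\rho$ and $M_0=H_0^{-1}(1)$. The part of $M_0$ where $\rho\le\frac12$ is the graph $r=\sqrt{1-\rho}$ over the mapping torus of $\phi$ on $\{\rho\le\frac12\}\cong W$. The part where $\rho\ge\frac12$ is the graph $s=1-x^2-y^2$ over $\partial W\times D^2$. Hence $M_0\cong OB(W,\phi)$, and $M_0\cap\{x=0\}$ is the union of two opposite pages.

The number $1$ is a regular value of $H_0$ and of $H_0|_{\{x=0\}}$. For $0<\eta\le\frac18$, the set $\mathcal N=\{|H_0-1|\le\eta\}$ is compact. Since $|P|\le\mathrm{const}\cdot(1+|x|)$, we have $M\subset\operatorname{int}\mathcal N$ for small $\varepsilon$. By stability of compact regular level sets, $M$ is transverse to $\{x=0\}$ and $(M,Z)\cong(M_0,M_0\cap\{x=0\})$.

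**Contact condition.** The term $d(\kappa S)$ is supported where $w\in W$. On that part of $\mathcal N$, the radius $r$ is bounded below and $X_\rho=0$. So $d(\kappa S)(X)$ is bounded independently of $\varepsilon$. From (3) we get, uniformly on $\mathcal N$,
$$\Lambda(X)=d\rho(L)+(2-jx^m)\,y^2+x^{m+j+1}+O(\varepsilon). \tag{4}$$

On $M_0$ we have $|x|\le1$, and $m+j+1$ is even, so the three explicit terms are nonnegative there. The last two vanish together only if $x=y=0$. In that case $\rho=1$ and $d\rho(L)=1$. Choosing first $\eta$ and then $\varepsilon$ small, we obtain $\Lambda(X)>0$ on $\mathcal N$.

By transversality, ${}^{b^m}TM$ is the hyperplane $\ker dH\subset{}^{b^m}TE$. The kernel of $\Omega$ on this hyperplane is spanned by $X$. Hence $\alpha$ is $b^m$-contact, with Reeb field $X/\Lambda(X)$.

**Proof of (a).** We have $H_y=2y+\varepsilon P_y$, and $P=0$ for $|y|\le\frac14$. So for small $\varepsilon$, on $\mathcal N$, the function $H_y$ vanishes only where $y=0$, and $|H_y|\le3$. The bound on $\dot x$ follows.

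Along an orbit in $M\setminus Z$ the sign of $x$ is constant. At each zero of $y$ we have $\dot y=2x^{m+1}$, which is nonzero and always has the same sign. Therefore $y$ has at most one zero, and $\dot x\ne0$ at all other times. It follows that $x$ has limits as $t\to\pm\infty$.

If one of these limits were nonzero, the corresponding limit set would contain an orbit in $M\setminus Z$ with $x$ constant. We have just excluded this. Thus $x\to0$ at both ends. Then $|x|$ attains a maximum, and $y=0$ there.

**Proof of (b).** By (a), all zeros lie on $Z$. Where $s\ge\frac12$, we have $\dot w=\varepsilon^{-1}X_s\ne0$.

At every other point of $Z$ we have $y^2\ge1-\eta-\frac12>\frac14$, so $P=G_\pm$ nearby. If $0\le s\le\frac12$, then $\dot w=(\varepsilon^{-1}\rho'+\gamma')X_s$, which is nonzero for small $\varepsilon$. If $w\in\operatorname{int}W$, then $\dot w=X_{G_\pm(\cdot,x)}$ nearby, and the claim follows. ∎

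## 3. Two local models

In this section $\mathbb R^{2n}=\mathbb C^n$ carries the form $\sum dp_i\wedge dq_i$. A half-orbit may be forward or backward.

### 3.1 Removing convergent orbits

**Lemma 2.** *Let $Q$ be a nondegenerate quadratic form on $\mathbb C^n$, and let $B$ be an open ball centred at $0$. There is a smooth function $K$, equal to $Q$ outside a compact subset of $B$, with the following properties. Its critical set is a closed ball in $B$, and no nonconstant half-orbit of $X_K$ converges to a point.*

*Proof.* By the rescaling $K(w)\mapsto r^2K(w/r)$, we may assume that $B$ has radius $2$. Write $u=|w|^2$.

The field $X_Q$ has no zero on the unit sphere. Hence there are $c,\delta\in(0,1)$ such that
$$\langle X_Q(w),X_Q(a)\rangle\ge c\qquad\text{whenever }|a|=1\text{ and }|w-a|\le2\delta. \tag{5}$$

Choose two smooth functions:

- a nondecreasing $\psi(u)$, equal to $0$ for $u\le1$, to $\exp(-1/(u-1))$ for $u$ slightly greater than $1$, and to $1$ for $u\ge2$;
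- $\tau:(1,\infty)\to[-\delta,\delta]$, equal to $\delta\sin(1/(u-1))$ for $u$ near $1$ and to $0$ for $u\ge2$.

The map $\Psi(w)=e^{i\tau(u)}w$ is a symplectomorphism of $\{u>1\}$, since it is the time-one map of a Hamiltonian depending only on $u$. Set
$$K(w)=\psi(u)\,Q(e^{-i\tau(u)}w)\quad(u>1),\qquad K(w)=0\quad(u\le1).$$
Each derivative of $\tau$ grows at most polynomially in $1/(u-1)$, so $K$ is smooth. Clearly $K=Q$ for $u\ge2$.

On $\{u>1\}$ we have $K\circ\Psi=\psi Q$. The derivative of $\psi Q$ along the Euler field is $2(u\psi'+\psi)Q$. It vanishes only where $Q=0$, and there $d(\psi Q)=\psi\,dQ\ne0$. So the critical set of $K$ is $\{u\le1\}$.

Suppose that a nonconstant orbit $\zeta(t)$ converges to a point $a$ as $t\to\infty$. The orbit lies in $\{u>1\}$ and $a$ is critical. Hence $|a|=1$, and $K(\zeta(t))\equiv K(a)=0$. The curve $w(t)=\Psi^{-1}(\zeta(t))$ therefore lies in $\{Q=0\}$ and satisfies
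$$\dot w=\psi(u)\,X_Q(w).$$

Since $|\tau|\le\delta$, we have $|w(t)-a|\le2\delta$ for large $t$. By (5), the bounded function $\langle w(t),X_Q(a)\rangle$ then has derivative at least $c\,\psi(u(t))$. Hence $\int^\infty\psi(u(t))\,dt<\infty$. So $w(t)$ has finite length and converges to a unit vector.

As $\zeta=e^{i\tau}w$ also converges, so does $e^{i\tau(u(t))}$. But $u(t)>1$ is continuous and tends to $1$. So $\tau(u(t))$ takes both values $\pm\delta$ at arbitrarily late times, a contradiction.

Backward half-orbits are treated by replacing $Q$ with $-Q$. ∎

### 3.2 A model with slow drift

For $m\ge2$, orbits approach $Z$ so slowly that $\int|x|\,dt=\infty$. The next lemma exploits this to exclude convergence altogether.

**Lemma 3.** *Let $\sigma\in\{\pm1\}$. There are a smooth function $k:\mathbb R^2\to\mathbb R$ and a constant $A>0$ with the following properties.*

*(i) The function $k-(q^2+\sigma p^2)$ and its first derivatives are bounded.*

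*(ii) The critical set of $k$ is $I=[-1,1]\times\{0\}$.*

*(iii) Let $\xi:[0,\infty)\to\mathbb R\setminus\{0\}$ be a $C^1$ function with*
$$0\le\frac{d}{dt}\frac1{|\xi|}\le\frac1A. \tag{6}$$
*Then for either sign $\varsigma=\pm1$, no solution of*
$$\dot q=\varsigma\,k_p+\xi(t),\qquad\dot p=-\varsigma\,k_q \tag{7}$$
*converges to a point of $I$ as $t\to\infty$.*

*Proof.* **Construction.** Choose even smooth functions $h$ and $g$ such that:

- $h=0$ on $[-1,1]$, and $h'>0$ on $(1,\infty)$;
- $g(0)=0$, $g(p)=\exp(-1/|p|)$ for $0<|p|\le1$, and $g'>0$ on $(0,\infty)$;
- $h(t)=g(t)=t^2$ for $|t|\ge2$.

Let $\nu$ be a cutoff function supported in $(-2,2)\times(-1,1)$ and equal to $1$ near $I$. Define
$$k(q,p)=h(q)+\sigma g(p)+\eta\,\nu(q,p)\,g(p)\,\big(q^2+q\sin\log|p|\big).$$
The last term, extended by zero, is smooth and flat along $p=0$.

For $0<|p|\le1$ we have $|g'|=g/p^2$. So the $p$-derivative of the last term is bounded by $\mathrm{const}\cdot\eta\,|g'|$. Fix $\eta>0$ so small that
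$$\tfrac12|g'(p)|\le|k_p|\le2|g'(p)|. \tag{8}$$
Then (i) and (ii) hold. Near $I$,
$$k_q=h'(q)+\eta\,g(p)\,\big(2q+\sin\log|p|\big). \tag{9}$$
Put $C=16/\eta$ and $A=2C+2$.

**An estimate.** Suppose that on a time interval $(t_1,t_2)$ we have $0<|p|\le\frac14$ and $\frac d{dt}|p|\le-\frac\eta4g(p)$. Then
$$\frac d{dt}\frac1{|g'(p)|}=-\frac{1-2|p|}{g(p)}\,\frac{d|p|}{dt}\ge\frac\eta8 .$$
By (8), it follows that
$$|k_p|\le\frac{C}{t-t_1}\qquad\text{for }t_1<t<t_2. \tag{10}$$

Now suppose that a solution of (7) converges to $(q_0,0)\in I$. Discarding an initial time interval, we may assume that (9) applies, $|p|\le\frac14$ and $|q-q_0|\le\frac18$ at all times. Note that (6) implies $\int^\infty|\xi|\,dt=\infty$.

**Claim.** *There are times $t_1<t_2$ such that (10) holds and $\int_{t_1}^{t_2}|\xi|\,dt\ge3A$.*

*Case 1: $|q_0|=1$.* By (9), $q_0k_q\ge\frac\eta2g(p)\ge0$. So $p$ is monotone, and since it tends to $0$, $|p|$ is nonincreasing. As long as $p\ne0$, we have $\frac d{dt}|p|\le-\frac\eta2g(p)$. If $p$ reaches $0$, it stays there and $k_p=0$. Thus (10) holds for all $t>t_1$, and we can take $t_2$ large.

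*Case 2: $|q_0|<1$.* We may assume $|q|<1$ at all times. Then $h'(q)=0$ and
$$|\dot p|\le3\eta\,g(p)\le3\eta|p|.$$
So either $p\equiv0$, in which case $k_p\equiv0$ and the claim is clear, or $p$ never vanishes. Assume the latter.

Choose $\sigma'=\pm1$ with $\sigma'q_0\ge0$, so that $2\sigma'q\ge-\frac14$. Since $\log2<2\pi/3$, there are arbitrarily small $d>0$ such that $\sigma'\sin\log v\ge\frac12$ for all $v\in[d,2d]$. By (9), $|\dot p|\ge\frac\eta4g(p)$ whenever $|p|\in[d,2d]$.

Because $|p|\to0$, for each sufficiently small such $d$ there is an interval $[t_1,t_2]$ on which $|p|$ decreases from $2d$ to $d$. On it (10) holds. Moreover, by (8),
$$\int_{t_1}^{t_2}|k_p|\,dt\ \ge\ \int_d^{2d}\frac{g'(v)}{6\eta\,g(v)}\,dv=\frac1{12\eta d}.$$
On this interval $k_p$ has constant sign, and $|q(t_2)-q(t_1)|\le\frac14$. The first equation of (7) therefore gives
$$\int_{t_1}^{t_2}|\xi|\,dt\ge\frac1{12\eta d}-\frac14 .$$
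Taking $d$ small proves the claim.

**Conclusion.** Put $T=A/|\xi(t_1)|$. Since $|\xi|$ is nonincreasing, the claim gives $t_2\ge t_1+3T$. For $T\le t-t_1\le3T$, inequality (6) gives
$$|\xi(t)|\ge\frac{A}{T+t-t_1}\ge\frac{C+1}{t-t_1}.$$
Together with (7) and (10), this shows that on this interval $\dot q$ has the sign of $\xi$ and $|\dot q|\ge1/(t-t_1)$. Hence $q$ changes by at least $\log3>\frac14$, a contradiction. ∎

## 4. The counterexamples

Write $M=OB(W,\phi)$ as in §2.1. Since $W$ is connected, the critical set in Proposition 1 is connected, and there is no periodic orbit outside it. It remains to choose $G_\pm$.

Call a Morse function $F$ on $W$ *standard* if $F=s$ near $\partial W$ and each critical point has a Darboux chart in which
$$F=\mathrm{const}+\sum_i(\pm q_i^2\pm p_i^2).$$

Any Morse function equal to $s$ near $\partial W$ can be made standard without changing its critical points or their indices. To see this, choose at each critical point a Morse chart and a Darboux chart with the same orientation. The germ of their transition map extends to a diffeomorphism supported near that point. Compose the function with these diffeomorphisms.

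### Proof of Theorem A(1)

Since $\phi\ne\mathrm{id}$, there is an open ball $B\subset\operatorname{int}W$ with $\phi(B)\cap B=\emptyset$.

Extend $s$ from a neighbourhood of $\partial W$ to a Morse function on $W$. By creating pairs of critical points, arrange that it has at least $\ell$ local minima. Compactly supported diffeomorphisms of $\operatorname{int}W$ can move any finite ordered set of distinct points to any other of the same size. We therefore obtain standard Morse functions $F_+$ and $F_-$ such that:

- all their critical points lie in $B$;
- they have exactly $\ell$ common critical points $a_1,\dots,a_\ell$, each a local minimum of both.

Apply Lemma 2 at all the other critical points of $F_+$ and $F_-$, using pairwise disjoint small balls in $B\setminus\{a_1,\dots,a_\ell\}$. This gives admissible functions $G_\pm$ that do not depend on $x$. Their critical sets $C_\pm\subset B$ in $W$ satisfy
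$$C_+\cap C_-=\{a_1,\dots,a_\ell\},\qquad C_+\cap\phi(C_-)=\emptyset. \tag{11}$$

Every half-orbit of $X_{G_\pm}$ that converges to a point of $C_\pm$ is constant. At the points $a_i$ this follows from conservation of energy, and elsewhere from Lemma 2.

Now apply Proposition 1. Each orbit in $M\setminus Z$ is cut by $\{y=0\}$ into a half in $\{y>0\}$ and a half in $\{y<0\}$. We claim:

> The half in $\{\pm y>0\}$ converges if and only if $w$ is constant on it, with value $w_\pm\in C_\pm$.

Suppose that it converges. The limit is a zero of $X$. By Proposition 1(b), $w(t)$ is eventually a half-orbit of $X_{G_\pm}$ converging to a point of $C_\pm$. So it is eventually a constant $w_\pm\in C_\pm$. In the region $\{\pm y>0,\ w\in W\}$ we have $\dot w=\chi(\pm y)X_{G_\pm}(w)$. By uniqueness of solutions, $w\equiv w_\pm$ on the whole half.

Conversely, suppose that $w\equiv w_\pm\in C_\pm$. Then $x\to0$ and
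$$y^2+\varepsilon\chi(\pm y)G_\pm(w_\pm)=1-x^2 .$$
For small $\varepsilon$ the left side is strictly increasing in $|y|$, so $y$ converges. This proves the claim.

An orbit on which $w$ is locally constant in $W$ crosses $\{y=0\}$ at $x=-1$ or at $x=1$. In the first case $w_+=w_-$, and in the second $w_+=\phi(w_-)$. Each orbit crosses exactly once. So the singular periodic orbits are in bijection with
$$(C_+\cap C_-)\ \sqcup\ (C_+\cap\phi(C_-)).$$
By (11), there are exactly $\ell$ of them.

Finally, $x$ and $y$ are constant along orbits in $Z$. If such an orbit converges in either time direction, then $w$ is eventually constant by the argument above. So the orbit is constant. ∎

### Proof of Theorem A(2)

Let $F$ be a standard Morse function. In the chart at a critical point, write
$$F=\mathrm{const}+\varsigma\,(q_1^2+\sigma p_1^2)+Q'(q_2,p_2,\dots,q_n,p_n),\qquad\varsigma,\sigma\in\{\pm1\}.$$
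Take $k$ and $A$ from Lemma 3. Let $\nu_0$ be a cutoff function supported in the chart and equal to $1$ near the origin. Replace $F$ by
$$F+\varsigma\,\nu_0\cdot\big(r^2k(q_1/r,p_1/r)-q_1^2-\sigma p_1^2\big).$$

By Lemma 3(i), the added term is $O(r)$ in the $C^1$ norm. So for small $r>0$, all critical points in the chart lie in the interior of $\{\nu_0=1\}$. By Lemma 3(ii), they form the segment $rI\times\{0\}$.

Do this at every critical point, in disjoint charts, and call the result $G^0$. Let $G^1\in C_c^\infty(\operatorname{int}W)$ equal $3Ar\,p_1$ near each segment. Apply Proposition 1 with
$$G_+=G_-=G^0+xG^1 .$$

Suppose that an orbit of $X$ in $M\setminus Z$ converges as $t\to+\infty$. By Proposition 1(b), $w(t)$ converges to a point of one of the segments. For large $t$, the functions $q=q_1/r$ and $p=p_1/r$ solve (7) with $\xi(t)=3A\,x(t)$.

By Proposition 1(a), $|x|$ eventually decreases to $0$. Since $m\ge2$, for large $t$ we have
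$$0\le\frac d{dt}\frac1{|\xi|}=\frac{|\dot x|}{3Ax^2}\le\frac{|x|^{m-2}}{A}\le\frac1A .$$
This contradicts Lemma 3(iii).

Reversing time changes the signs of $\varsigma$ and $\xi$, so convergence as $t\to-\infty$ is excluded in the same way. ∎

### Proof of Corollary B

An almost contact structure is a cooriented hyperplane field with a complex structure. Borman, Eliashberg and Murphy [BEM] proved that every closed almost contact manifold carries a contact form. By Theorem A, it therefore suffices to show that $M$ is almost contact. Closed orientable 3-manifolds are parallelizable, hence almost contact.

In general, let $\alpha$ be a $b^m$-contact form on $M$. Then ${}^{b^m}TM=\ker\alpha\oplus\mathbb RR$, and $\ker\alpha$ is a symplectic bundle. So ${}^{b^m}TM\oplus\mathbb R$ has a complex structure.

Orient ${}^{b^m}TM$ and $TM$. Let $a:{}^{b^m}TM\to TM$ be the natural map, and put $\sigma=\operatorname{sign}\det a$ on $M\setminus Z$. Then
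$$a\oplus\sigma:{}^{b^m}TM\oplus\mathbb R\longrightarrow TM\oplus\mathbb R$$
is an orientation-preserving isomorphism over $M\setminus Z$.

Near a component of $Z$ this map is $\mathrm{id}_{TZ}\oplus\operatorname{diag}(z^m,\sigma)$, and $z^m\sigma$ has the same sign on both sides. The two matrices at $z=\pm r_0/2$ can thus be joined by a path in $GL_2(\mathbb R)$. Using this path over $|z|\le r_0/2$ gives an isomorphism over all of $M$.

Hence $TM\oplus\mathbb R$ has a complex structure $J$, and $TM\cap J(TM)$ is an almost contact structure on $M$. ∎

## 5. Orbits that always exist

Let $(M,Z,\alpha)$ be as in Theorem C, and let $Z_0$ be a component of $Z$. Near $Z_0$, write $\alpha$ as in (1) and
$$R=g\,z^m\partial_z+Y,$$
where $g$ is a smooth function and $Y$ is tangent to the levels of $z$. Put $f_0=f|_{Z_0}$, and write $d_Z$ for the differential along the levels of $z$. The measure $\mu=|\alpha\wedge(d\alpha)^n|$ on $M\setminus Z$ is invariant under the flow and finite on compact sets.

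In dimension three, $f_0$ is known to be a first integral of the flow on $Z_0$ [MO18]. The next lemma gives a quantitative version in all dimensions.

**Lemma 4.**

*(i) There is a constant $C>0$ such that $|df(R)|\le C|z|^m$ near $Z_0$.*

*(ii) At each critical point $p$ of $f_0$ we have $f(p)\ne0$, $g(p)=1/f(p)$ and $Y(p)=0$.*

*(iii) $\min f_0<0$.*

*Proof.* Let $V=z^m\partial_z$. From (1),
$$\alpha(V)=f,\qquad\iota_Vd\alpha=-d_Zf+z^m\partial_z\beta .$$
Since $d\alpha(V,R)=0$, we get $df(Y)=z^m(\partial_z\beta)(Y)$. Thus
$$df(R)=z^m\big(g\,\partial_zf+(\partial_z\beta)(Y)\big),$$
which proves (i).

At a critical point $p$ of $f_0$, the nonzero vector $V(p)\in{}^{b^m}T_pM$ lies in $\ker d\alpha$. So $V(p)=f(p)R(p)$ in ${}^{b^m}T_pM$, which proves (ii).

Suppose that $f_0$ had no zero. Then $\alpha/f=dz/z^m+\beta/f$ would be $b^m$-contact near $Z_0$. This would make $\big(d_Z(\beta/f)\big)^n$ an exact volume form on the closed manifold $Z_0$, contradicting Stokes' theorem. Hence $\min f_0\le0$, and equality is excluded by (ii). ∎

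**Lemma 5.** *There is an open set $U\subset M\setminus Z$ with $\mu(U)=\infty$ such that the forward limit set of every point of $U$ lies in $Z_0$.*

*Proof.* Let $f_*=\min f_0$. By Lemma 4, $g=1/f_*<0$ on the compact set $\{f_0=f_*\}$. Hence there are $c,\eta,r>0$ such that $g\le-c$ on the part of $Z_0\times[0,r]$ where $f\le f_*+\eta$. Take $r$ small enough for Lemma 4(i) to apply. Put
$$\Phi=f+\frac Cc\,z,\qquad U=\big(Z_0\times(0,r)\big)\cap\{\Phi<f_*+\eta\}.$$
On $U$ we have
$$\dot z\le-cz^m,\qquad\dot\Phi\le Cz^m-\frac Cc\,cz^m=0 .$$
Since $Z$ is invariant, $z$ stays positive. So $U$ is forward invariant, and $z\to0$ along every forward orbit in $U$.

The set $U$ contains $D\times(0,r')$ for some nonempty open $D\subset Z_0$ and some $r'>0$. The density of $\mu$ there is comparable to $z^{-m}$, so $\mu(U)=\infty$. ∎

The next lemma is the classical argument of Schwarzschild and E. Hopf [Ho] that capture has probability zero.

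**Lemma 6.** *For $\mu$-almost every point whose forward limit set lies in $Z$, the backward limit set also lies in $Z$.*

*Proof.* Let $T$ be the time-one map of the flow. Recall that $M$ is compact and $Z$ is invariant. So the forward limit set of $p$ lies in $Z$ if and only if each compact set $K\subset M\setminus Z$ contains $T^ip$ for only finitely many $i\ge0$. The analogous statement holds in backward time.

Fix such a $K$, and let
$$D=\{p\in K:\ T^ip\notin K\text{ for all }i\ge1\}.$$
The sets $T^iD$, $i\in\mathbb Z$, are pairwise disjoint. Therefore
$$\sum_{i\ge0}\mu(D\cap T^iK)=\sum_{i\ge0}\mu(T^{-i}D\cap K)\le\mu(K)<\infty .$$
By the Borel–Cantelli lemma, the set $D'$ of points of $D$ whose backward iterates visit $K$ infinitely often is null.

Suppose that the forward limit set of $p$ lies in $Z$ and that the backward iterates of $p$ visit $K$ infinitely often. Then $p$ has a last iterate in $K$, and this iterate lies in $D'$. So $p$ belongs to the null set $\bigcup_{i\in\mathbb Z}T^iD'$. Letting $K$ run through a countable compact exhaustion of $M\setminus Z$ finishes the proof. ∎

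### Proof of Theorem C

(1) By Lemmas 5 and 6, almost every point of $U$ lies on a generalized singular periodic orbit, and $\mu(U)=\infty$. A single orbit has measure zero, so there are uncountably many such orbits.

(2) Let $m=1$, and let $p$ be a minimum point of $f_0$. By Lemma 4, $p$ is a zero of the vector field $R$, and $g(p)<0$. We linearize at $p$ as in [MOP22, FMOP23], but no nondegeneracy is needed. Since $dz(R)=gz$, we have
$$dz\circ DR(p)=g(p)\,dz .$$
So $dz$ vanishes on every generalized eigenspace of $DR(p)$ with eigenvalue different from $g(p)$. Consequently, $dz$ does not vanish on the sum $E^s$ of the generalized eigenspaces whose eigenvalues have negative real part.

The stable manifold theorem holds at zeros that need not be hyperbolic [Ke]. It gives a submanifold through $p$, tangent to $E^s$, all of whose points converge to $p$ in forward time. This submanifold is transverse to $Z_0$. So there is an orbit in $M\setminus Z$ converging to $p$ from each side of $Z_0$. Doing this for each of the $N$ components gives $2N$ distinct escape orbits. ∎

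## References

[BEM] M. S. Borman, Y. Eliashberg, E. Murphy, *Existence and classification of overtwisted contact structures in all dimensions*, Acta Math. 215 (2015), 281–361.

[BHH] J. Breen, K. Honda, Y. Huang, *The Giroux correspondence in arbitrary dimensions*, arXiv:2307.02317.

[FMOP23] J. Fontana-McNally, E. Miranda, C. Oms, D. Peralta-Salas, *From $2N$ to infinitely many escape orbits*, Regul. Chaotic Dyn. 28 (2023); arXiv:2303.17690.

[FMOP24] J. Fontana-McNally, E. Miranda, C. Oms, D. Peralta-Salas, *A counterexample to the singular Weinstein conjecture*, Adv. Math. 458 (2024); arXiv:2310.19918.

[Ge] H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press, 2008.

[Gi] E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM (Beijing, 2002), Vol. II, 405–414.

[Ho] E. Hopf, *Zwei Sätze über den wahrscheinlichen Verlauf der Bewegungen dynamischer Systeme*, Math. Ann. 103 (1930), 710–719.

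[Ke] A. Kelley, *The stable, center-stable, center, center-unstable, unstable manifolds*, J. Differential Equations 3 (1967), 546–570.

[MO18] E. Miranda, C. Oms, *Contact structures with singularities: from local to global*, arXiv:1806.05638.

[MO21] E. Miranda, C. Oms, *The singular Weinstein conjecture*, Adv. Math. 389 (2021); arXiv:2005.09568.

[MOP22] E. Miranda, C. Oms, D. Peralta-Salas, *On the singular Weinstein conjecture and the existence of escape orbits for $b$-Beltrami fields*, Commun. Contemp. Math. 24 (2022); arXiv:2010.00564.

[Ta] C. H. Taubes, *The Seiberg–Witten equations and the Weinstein conjecture*, Geom. Topol. 11 (2007), 2117–2202.
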